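\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\I}{\mathcal{I}_s}
\newcommand{\Hb}{\overline{H}}

\title[Homogenization and Orowan's law: a short proof]{A short proof of homogenization and Orowan's law for fractional operators of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{74Q15, 35B27, 35R11, 35C07.}
\keywords{Peierls--Nabarro model, homogenization, Orowan's law, travelling waves.}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Patrizi and Valdinoci on the homogenization of the Peierls--Nabarro equation with an anisotropic L\'evy operator of order $2s\in(0,2)$, and on Orowan's law for its effective Hamiltonian.

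Homogenization follows from one comparison with a planar solution over a fixed microscopic time. Orowan's law follows from an exact identity for periodic travelling waves. Neither argument distinguishes between $s<1/2$ and $s>1/2$.

The second argument also shows that the potential need not be even, and that the density and the stress may tend to zero at unrelated rates.
\end{abstract}

\maketitle

\section{Introduction}

The Peierls--Nabarro model describes dislocations in a crystal as transitions of a phase function between the wells of a periodic potential. The phase solves a fractional reaction-diffusion equation. When there are many dislocations, one expects an effective law at large scale. According to Orowan, this law should make the strain rate proportional to the product of dislocation density and stress when both are small.

For operators of order one, Monneau and Patrizi proved homogenization in \cite{mp} and Orowan's law in \cite{mp2}. Patrizi and Valdinoci \cite{pv} extended both results to every order. The homogenization proofs follow Imbert and Monneau \cite{im}: they add a space variable, construct approximate correctors that are smooth in it, and use a twisted perturbed test function. The simplification found by Barles \cite{b} for first order equations does not seem to apply here, as noted in \cite{mp}. The proofs of Orowan's law sum infinitely many transition layers and their correctors, and rely on fine asymptotics of both. For $s<\frac12$ they also need a cut-off and an even potential.

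In this paper we prove all four theorems of \cite{pv} without these constructions. We first describe the setting. For $s\in(0,1)$ let
\begin{equation}\label{op}
\I[\varphi](x):=\frac12\int_{\R^N}\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)\,\mu(dz),
\end{equation}
where $\mu(dz):=g(z/|z|)\,|z|^{-N-2s}dz$. This is the usual principal value integral, written so that it vanishes on affine functions. The hypotheses are those of \cite{pv}:
\begin{itemize}
\item[(H1)] $g$ is continuous, positive and even on $\mathbf S^{N-1}$;
\item[(H2)] $W\in C^{1,1}(\R)$ is $1$-periodic;
\item[(H3)] $\sigma(t,x)$ is Lipschitz, $1$-periodic in $t$ and $\Z^N$-periodic in $x$;
\item[(H4)] $u_0\in W^{2,\infty}(\R^N)$.
\end{itemize}
Given $\ep\in(0,1]$, put $\kappa:=\ep^{\min\{1,2s\}}$ and consider
\begin{equation}\label{uep}
\begin{cases}
\p_t u^\ep=\dfrac{\ep^{2s}}{\kappa}\,\I[u^\ep]-W'\Big(\dfrac{u^\ep}{\kappa}\Big)+\sigma\Big(\dfrac t\kappa,\dfrac x\ep\Big)&\text{in }\R^+\times\R^N,\\[2mm]
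u^\ep(0,\cdot)=u_0&\text{on }\R^N.
\end{cases}
\end{equation}
This covers both scalings of \cite{pv}: the coefficient of $\I$ is $\ep^{2s-1}$ if $s>\frac12$, and $1$ if $s<\frac12$. For $p\in\R^N$ and $L\in\R$, the associated cell problem is
\begin{equation}\label{w}
\begin{cases}
\p_\tau w=\I[w]+L-W'(w+p\cdot y)+\sigma(\tau,y)&\text{in }\R^+\times\R^N,\\
w(0,\cdot)=0&\text{on }\R^N.
\end{cases}
\end{equation}

\begin{thm}[Ergodicity]\label{ergodic}
Assume (H1)--(H3). Problem \eqref{w} has a unique viscosity solution $w=w_{p,L}\in C_b(\R^+\times\R^N)$, and $w(\tau,y)/\tau$ converges to a constant $\Hb(p,L)$ as $\tau\to+\infty$. More precisely,
\begin{equation}\label{bounded}
|w_{p,L}(\tau,y)-\Hb(p,L)\tau|\le C_*\qquad\text{for all }\tau\ge0,\ y\in\R^N,
\end{equation}
with $C_*$ independent of $p$ and $L$. The function $\Hb$ is uniformly continuous on $\R^N\times\R$ and non-decreasing in $L$.
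\end{thm}

\begin{thm}[Convergence for $s>\frac12$]\label{conv1}
Assume (H1)--(H4) and $s>\frac12$. As $\ep\to0$, $u^\ep$ converges locally uniformly to the unique viscosity solution of
$$\p_tu=\Hb(\nabla u,0),\qquad u(0,\cdot)=u_0.$$
\end{thm}

\begin{thm}[Convergence for $s<\frac12$]\label{conv2}
Assume (H1)--(H4) and $s<\frac12$. As $\ep\to0$, $u^\ep$ converges locally uniformly to the unique viscosity solution of
$$\p_tu=\Hb(0,\I[u]),\qquad u(0,\cdot)=u_0.$$
\end{thm}

For $s=\frac12$ the same proof gives the limit $\p_tu=\Hb(\nabla u,\I[u])$ found in \cite{mp}.

For Orowan's law we take $N=1$, $\I=-(-\Delta)^s$ and $\sigma\equiv0$, and we assume
\begin{equation}\label{W}
\begin{cases}
W\in C^4(\R)\text{ is $1$-periodic},\\
W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad W''(0)>0.
\end{cases}
\end{equation}
By \cite[Lemma 2.1 and Theorem 2.4]{cs}, see also \cite{psv}, there is then a unique $\phi\in C^2(\R)$ such that
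\begin{equation}\label{phi}
\I[\phi]=W'(\phi),\quad\phi'>0,\quad\phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1.
\end{equation}
We use nothing about $\phi$ beyond \eqref{phi}.

\begin{thm}[Orowan's law]\label{orowan}
Assume \eqref{W} and let $c_0:=\big(\int_\R(\phi')^2\big)^{-1}$. For every $\eta>0$ there is $\delta_0>0$ such that
\begin{equation}\label{or}
\big|\Hb(p,L)-c_0|p|L\big|\le\eta\,|p|\,|L|\qquad\text{if }0<|p|<\delta_0\text{ and }|L|<\delta_0.
\end{equation}
In particular, for all $p_0\ne0$ and $L_0\in\R$,
\begin{equation}\label{or2}
\frac{\Hb(\delta p_0,\delta^{2s}L_0)}{\delta^{1+2s}}\to c_0|p_0|L_0\qquad\text{as }\delta\to0^+.
\end{equation}
\end{thm}

The statement in \cite{pv} is \eqref{or2}, under the further assumptions that $W\in C^{4,\beta}$ and, if $s<\frac12$, that $W$ is even.

Two observations make the proofs short. First, by \eqref{bounded}, the solution $w_{p,L}$ determines $\Hb(p,L)$ up to an error $C_*/T$ after a microscopic time $T$. Over such a time a macroscopic test function is almost affine, so we can compare $u^\ep$ directly with $w_{p,L}$, letting $\ep\to0$ before $T\to\infty$. Second, in dimension one we prescribe the \emph{speed} $c$ of a periodic wave $h$ and treat the \emph{stress} $L$ as the unknown. An exact wave then exists by Schauder's theorem, and it satisfies $L=c\int(h')^2$ over one period. Only the leading order of $h$ is needed to evaluate this integral.

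Several ingredients come from earlier work. Our convergence argument is modelled on the one of Barles and Souganidis \cite{bs} for monotone schemes. The principle that affine data determine the homogenized limit goes back to Lions, Papanicolaou and Varadhan; see \cite{dk}. The use of integer translations and almost additivity to construct $\Hb$ is as in \cite{im,mp}. Periodic waves, or hull functions, describe effective Hamiltonians in \cite{fim,cdn} and motivate the ansatz of \cite{mp2,pv}. In \cite{afm} their slope is sent to zero to construct fronts for the Frenkel--Kontorova model. Multiplying by $h'$ is the classical way to compute a wave speed. We also use the sliding method \cite{bn,cs}, and a lower bound for the fractional Laplacian at a maximum point in the spirit of \cite{cv}.

The paper is organized as follows. After fixing notation, we prove in Section~\ref{seccomp} a weighted form of the standard comparison principle. Section~\ref{seccell} contains the proof of Theorem~\ref{ergodic}. Theorems~\ref{conv1} and~\ref{conv2} are proved together in Section~\ref{secconv}, and Theorem~\ref{orowan} in Section~\ref{secor}.

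\subsection{Notations and definition of viscosity solution}
We set
$$f(\tau,y,\xi):=\sigma(\tau,y)-W'(\xi),\qquad A:=\|f\|_\infty,\qquad K:=\|W''\|_\infty.$$
All sub- and supersolutions are defined on $[0,\infty)\times\R^N$ and are bounded on $[0,T]\times\R^N$ for each $T$. The continuous functions with this property form the space $C_b(\R^+\times\R^N)$. We write $\I^{1,r}$ and $\I^{2,r}$ for the parts of the integral \eqref{op} over $|z|\le r$ and $|z|>r$.

Let $F$ and $G$ be continuous, with $G$ non-decreasing in its second variable, and consider
\begin{equation}\label{general}
\p_tu=G(\nabla u,\I[u])+F(t,x,u).
\end{equation}

\begin{de}\label{def}
An upper semicontinuous function $u$ is a viscosity subsolution of \eqref{general} if the following holds. Whenever $\varphi\in C^2$, $t_0>0$, and $(t_0,x_0)$ maximizes $u-\varphi$ among the points with $|x-x_0|\le r$ and $t$ near $t_0$, we have
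$$\p_t\varphi\le G\big(\nabla\varphi,\I^{1,r}[\varphi]+\I^{2,r}[u]\big)+F(t_0,x_0,u)\qquad\text{at }(t_0,x_0).$$
Supersolutions are defined symmetrically, and a solution is both.
\end{de}

One obtains the same notion by using only bounded test functions and global maxima, with $\I[\varphi]$ in place of $\I^{1,r}[\varphi]+\I^{2,r}[u]$; see \cite[Proposition~1]{bi}.

\section{The comparison principle}\label{seccomp}

Let $\rho(x):=(1+|x|^2)^{s/2}$. Its gradient is bounded, and its second differences are bounded by $C\min\{|z|^2,|z|^s\}$. Hence $|\nabla\rho|+|\I[\rho]|\le C_0$ for some constant $C_0$.

\begin{lem}\label{comp}
Let $u(0,\cdot)\le v(0,\cdot)$.
\begin{itemize}
\item[(i)] If $G$ is uniformly continuous, and $u$ and $v$ are a sub- and a supersolution of \eqref{general} with $F=0$, then $u\le v$.
\item[(ii)] Let $u$ be a subsolution of $\p_tu=a\I[u]+F_1(t,x,u)$ and $v$ a supersolution of $\p_tv=a\I[v]+F_2(t,x,v)$, where $0<a\le1$ and $F_1,F_2$ are continuous. Suppose that, for some $M,\eta\ge0$,
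$$F_1(t,x,\xi)-F_2(t,x,\xi')\le M|\xi-\xi'|+\eta\rho(x).$$
Then $u-v\le\eta\,e^{(M+C_0+1)t}\rho(x)$.
\end{itemize}
The lemma also holds when $\mu$ is replaced by an even measure $\nu$ with $0\le\nu\le\mu$.
\end{lem}

\begin{proof}
In case (i) put $F_1=F_2=0$, and in case (ii) put $G(p,L)=aL$. Let $\omega$ be a continuous non-decreasing modulus of continuity of $G$, with $\omega(r)=r$ in case (ii).

Fix $T>0$. Let $\Theta(t,x)=\alpha(t)\rho(x)+\beta(t)$, where $\alpha,\beta$ are smooth and positive on $[0,T)$, $\inf\alpha>0$ and $\beta(t)\to\infty$ as $t\to T$. Suppose that the maximum of $u-v-\Theta$ on $[0,T)\times\R^N$ is not attained at $t=0$. We claim that at some maximum point
\begin{equation}\label{core}
\p_t\Theta\le\omega\big(|\nabla\Theta|+|\I[\Theta]|\big)+F_1(t,x,u)-F_2(t,x,v).
\end{equation}
To see this, let $(t,x,t',x')$ maximize
$$u(t,x)-v(t',x')-\Theta(t,x)-\frac{|t-t'|^2+|x-x'|^2}{2\delta}.$$
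Along a sequence $\delta\to0$, the points $(t,x)$ and $(t',x')$ tend to a maximum point of $u-v-\Theta$, and the values of $u$ and $v$ converge to their values there \cite[Section 3]{cil}. With $q:=(x-x')/\delta$, the two viscosity inequalities give
$$\p_t\Theta\le G(q+\nabla\Theta,J)-G(q,J')+F_1(t,x,u(t,x))-F_2(t',x',v(t',x')),$$
where $J$ and $J'$ are the non-local terms of Definition~\ref{def}. By maximality,
$$u(t,x+z)-u(t,x)\le v(t',x'+z)-v(t',x')+\Theta(t,x+z)-\Theta(t,x).$$
Therefore $J\le J'+\I[\Theta]+\delta^{-1}\int_{|z|\le r}|z|^2\mu(dz)$. We use the monotonicity of $G$ and let $r\to0$, then $\delta\to0$. This proves \eqref{core}.

For (i), take $\Theta=\alpha\rho+\theta/(T-t)$ with constants $\alpha,\theta>0$. If $u-v-\Theta$ is positive somewhere, \eqref{core} gives $\theta/T^2\le\omega(C_0\alpha)$, which fails for small $\alpha$. Let $\alpha\to0$ and then $\theta\to0$.

For (ii), put $\Lambda:=M+C_0+1$ and $\Theta_0:=e^{\Lambda t}\big((\eta+\theta)\rho+\theta/(T-t)\big)$. Suppose that $m:=\sup(u-v)/\Theta_0>1$, and take $\Theta=m\Theta_0$. The maximum of $u-v-\Theta$ is then zero, and \eqref{core} gives
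$$\Lambda\Theta<\p_t\Theta\le C_0\Theta+M\Theta+\Theta,$$
a contradiction. So $u-v\le\Theta_0$, and we let $\theta\to0$. Nothing changes if $\mu$ is replaced by $\nu$.
\end{proof}

Perron's method produces a solution between an ordered sub- and supersolution that attain the initial datum, whenever comparison holds; see \cite{i} and \cite[Section 3]{bi}. We apply it with the barriers $(L\pm A)\tau$ for \eqref{w}, and $u_0\pm Ct$ for \eqref{uep}, where $C:=A+\|\I[u_0]\|_\infty$. By Lemma~\ref{comp}(ii) with $\eta=0$, both problems have a unique solution in $C_b(\R^+\times\R^N)$, and
\begin{equation}\label{barriers}
|w_{p,L}(\tau,y)-L\tau|\le A\tau,\qquad|u^\ep(t,x)-u_0(x)|\le Ct.
\end{equation}

\section{The cell problem}\label{seccell}

We now prove Theorem~\ref{ergodic}. Write $w=w_{p,L}$.
\medskip

\noindent{\bf Step 1: Translations in space.}
For $k\in\Z^N$, the function $w(\tau,y+k)+p\cdot k-\lceil p\cdot k\rceil$ solves the equation in \eqref{w} and is non-positive at $\tau=0$. By comparison, $w(\tau,y+k)\le w(\tau,y)+1$. The same holds for $-k$. Let $Q:=[-\frac12,\frac12]^N$. Any translate of $Q$ can be cut into pieces that are carried onto $Q$ by integer translations, so
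\begin{equation}\label{mean}
\Big|\int_Qw(\tau,y+z)\,dz-m(\tau)\Big|\le1,\qquad\text{where }m(\tau):=\int_Qw(\tau,z)\,dz.
\end{equation}

\noindent{\bf Step 2: Bound on the oscillation.}
Choose $\mu_0>0$ such that $\nu:=\mu-\mu_0\mathbf 1_Q\,dz\ge0$, and let $\I^\nu$ be the operator \eqref{op} with measure $\nu$. Then
$$\I[w]=\I^\nu[w]+\mu_0\Big(\int_Qw(\tau,y+z)\,dz-w\Big).$$
In the viscosity inequalities the last term may be evaluated on $w$ itself, as one sees by letting $r\to0$ in Definition~\ref{def}. By \eqref{mean}, $w$ is thus a subsolution, for the sign $+$, and a supersolution, for the sign $-$, of
$$\p_\tau w=\I^\nu[w]+\mu_0\big(m(\tau)-w\big)+L\pm(A+\mu_0).$$
Let $b(\tau)$ solve $b'=\mu_0(m-b)+L$ with $b(0)=0$, and let $C_1:=1+A/\mu_0$. The functions $b\pm C_1$ solve these two equations. By Lemma~\ref{comp}(ii) we have $|w-b|\le C_1$, and hence
\begin{equation}\label{osc}
|w(\tau,y)-w(\tau,0)|\le2C_1.
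\end{equation}

\noindent{\bf Step 3: Translations in time.}
For $n\in\N$ and $j\in\Z$, the function $w(n+\tau,y)-j$ also solves the equation in \eqref{w}. We compare it with $w$ for $j=\lceil w(n,0)+2C_1\rceil$ and for $j=\lfloor w(n,0)-2C_1\rfloor$. In view of \eqref{osc}, this gives
\begin{equation}\label{additive}
|w(n+\tau,y)-w(\tau,y)-w(n,0)|\le C_2:=2C_1+1.
\end{equation}
By induction, $|w(kn,0)-kw(n,0)|\le kC_2$ for integers $k,n\ge1$. Dividing by $kn$ and exchanging $k$ and $n$, we find
$$\Big|\frac{w(n,0)}n-\frac{w(k,0)}k\Big|\le\frac{C_2}n+\frac{C_2}k.$$
So $w(n,0)/n$ has a limit $\lambda=:\Hb(p,L)$, and $|w(n,0)-\lambda n|\le C_2$. By \eqref{barriers}, $|\lambda-L|\le A$, and so $|w(\tau,y)-\lambda\tau|\le2A$ for $\tau\in[0,1]$. Together with \eqref{additive}, this proves \eqref{bounded} with $C_*:=2C_2+2A$.
\medskip

\noindent{\bf Step 4: Dependence on $p$ and $L$.}
By comparison, $w_{p,L}$ is non-decreasing in $L$, and hence so is $\Hb$. Replacing $p$ by $p'$ changes $f(\tau,y,\xi+p\cdot y)$ by at most
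$$\min\{2A,K|p-p'||y|\}\le C|p-p'|^s\rho(y).$$
So Lemma~\ref{comp}(ii) at $y=0$ and \eqref{bounded} give, for every $T>0$,
$$T\,|\Hb(p,L)-\Hb(p',L')|\le2C_*+e^{(K+C_0+1)T}\big(C|p-p'|^s+|L-L'|\big).$$
Since $T$ is arbitrary, $\Hb$ is uniformly continuous. \qed

\section{Proof of Theorems \ref{conv1} and \ref{conv2}}\label{secconv}

Let $a_0:=\lim_{\ep\to0}\ep/\kappa$ and $a_1:=\lim_{\ep\to0}\ep^{2s}/\kappa$. The pair $(a_0,a_1)$ equals $(1,0)$, $(1,1)$ or $(0,1)$ according as $s>\frac12$, $s=\frac12$ or $s<\frac12$. In every case the claimed limit equation is
\begin{equation}\label{eff}
\p_tu=\Hb(a_0\nabla u,a_1\I[u]).
\end{equation}
Let $u^+:=\limsup^*u^\ep$ and $u^-:=\liminf_*u^\ep$ be the half-relaxed limits. By \eqref{barriers}, they are bounded for bounded times and equal $u_0$ at $t=0$. We will show that $u^+$ is a subsolution of \eqref{eff}. The same argument, with the inequalities reversed and floors in place of ceilings, shows that $u^-$ is a supersolution. Lemma~\ref{comp}(i) then gives $u^+=u^-$ and uniqueness for \eqref{eff}, which proves both theorems.

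Let $\varphi$ be a bounded $C^2$ function such that $u^+-\varphi$ has a global maximum, equal to zero, at $(t_0,x_0)$ with $t_0>0$. Put
$$\lambda:=\p_t\varphi(t_0,x_0),\qquad p:=a_0\nabla\varphi(t_0,x_0),\qquad L:=a_1\I[\varphi](t_0,x_0).$$
We must prove that $\lambda\le\Hb(p,L)$.

We work in the strip $S:=[t_0/2,2t_0]\times\R^N$. We may assume that the maximum is strict, and that for large $|x|$ the function $\varphi$ equals a constant greater than $1+\sup_\ep\sup_Su^\ep$. Indeed, this can be arranged without changing $\lambda$ or $p$ and with an arbitrarily small change of $L$, and $\Hb$ is continuous. Then $\varphi$ has bounded first and second derivatives in $S$. Moreover, along a sequence $\ep\to0$, the function $u^\ep-\varphi$ attains its maximum $m_\ep$ over $S$ at points $(t_\ep,x_\ep)\to(t_0,x_0)$.
\medskip

\noindent{\bf Step 1: Microscopic variables.}
Fix an integer $T\ge1$. Choose $t'_\ep\in\kappa\Z$ and $x'_\ep\in\ep\Z^N$ such that
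$$t_\ep=t'_\ep+\kappa\tau_\ep,\qquad x_\ep=x'_\ep+\ep y_\ep,\qquad\tau_\ep\in[T,T+1],\qquad y_\ep\in[0,1]^N.$$
Note that $(t'_\ep,x'_\ep)\to(t_0,x_0)$. Define
\begin{align*}
\chi_\ep(y)&:=\frac{\varphi(t'_\ep,x'_\ep+\ep y)-\varphi(t'_\ep,x'_\ep)}\kappa,\\
v_\ep(\tau,y)&:=\frac{u^\ep(t'_\ep+\kappa\tau,x'_\ep+\ep y)}\kappa-\chi_\ep(y)-\Big\lceil\frac{\varphi(t'_\ep,x'_\ep)+m_\ep}\kappa\Big\rceil.
\end{align*}
By the periodicity of $f$, the function $v_\ep\in C_b(\R^+\times\R^N)$ solves
\begin{equation}\label{vep}
\p_\tau v_\ep=\I[v_\ep]+\I[\chi_\ep]+f(\tau,y,v_\ep+\chi_\ep).
\end{equation}
Since $u^\ep\le\varphi+m_\ep$ in $S$, we have $v_\ep(0,\cdot)\le0$. Since equality holds at $(t_\ep,x_\ep)$, we also have
\begin{equation}\label{lower}
v_\ep(\tau_\ep,y_\ep)\ge\frac{\varphi(t_\ep,x_\ep)-\varphi(t'_\ep,x_\ep)}\kappa-1=\lambda\tau_\ep-1+o(1)\qquad\text{as }\ep\to0.
\end{equation}

\noindent{\bf Step 2: Comparison with the cell problem.}
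We have $\chi_\ep(0)=0$ and
$$\nabla\chi_\ep(y)=\frac\ep\kappa\nabla\varphi(t'_\ep,x'_\ep+\ep y),\qquad\I[\chi_\ep](y)=\frac{\ep^{2s}}\kappa\I[\varphi](t'_\ep,x'_\ep+\ep y).$$
The lower order terms in \eqref{vep} and \eqref{w} differ by at most
$$E_\ep(y):=|\I[\chi_\ep](y)-L|+\min\{2A,K|\chi_\ep(y)-p\cdot y|\}.$$
This function is bounded uniformly in $\ep$ and tends to zero locally uniformly. As $\rho\to\infty$ at infinity, it follows that $\eta_\ep:=\sup E_\ep/\rho\to0$. Lemma~\ref{comp}(ii) and \eqref{bounded} now give
$$v_\ep(\tau_\ep,y_\ep)\le w_{p,L}(\tau_\ep,y_\ep)+\eta_\ep e^{(K+C_0+1)(T+1)}\rho(y_\ep)\le\Hb(p,L)\tau_\ep+C_*+o(1).$$
Combining this with \eqref{lower}, dividing by $\tau_\ep\ge T$ and letting $\ep\to0$, we obtain
$$\lambda\le\Hb(p,L)+\frac{C_*+1}T.$$
It remains to let $T\to\infty$. \qed

\section{Proof of Theorem \ref{orowan}}\label{secor}

From now on $N=1$, $\sigma\equiv0$ and \eqref{W} holds. Here $g$ is the constant for which $\I$ has symbol $-|\xi|^{2s}$. Given $p>0$ and $c\ne0$, we put $\ell:=1/p$ and look for a function $h$ and a number $L$ such that
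\begin{equation}\label{wave}
c\,h'=\I[h]-W'(h)+L,\qquad h(y+\ell)=h(y)+1.
\end{equation}

\begin{prop}[Exact waves]\label{waves}
For every $p>0$ and $c\neq0$, problem \eqref{wave} has a solution $h=h_{p,c}\in C^3(\R)$, $L=L_{p,c}$. It satisfies
\begin{equation}\label{identity}
L_{p,c}=c\int_0^\ell(h_{p,c}')^2,
\end{equation}
and
\begin{equation}\label{limit}
\int_0^\ell(h_{p,c}')^2\to\int_\R(\phi')^2<\infty\qquad\text{as }(p,c)\to(0,0).
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{orowan}}
The reflection $y\mapsto-y$ shows that $\Hb(-p,L)=\Hb(p,L)$, so we take $p>0$. The function $h_{p,c}(y+c\tau)-py$ solves the equation in \eqref{w} with $L=L_{p,c}$, and it stays within a bounded distance of $cp\tau$. By comparison it lies between $w-j$ and $w+j$ for some integer $j$. Hence
\begin{equation}\label{exact}
\Hb(p,L_{p,c})=cp.
\end{equation}
Let $0<\eta<c_0$ and $L\ne0$, and put $c_\pm:=c_0L\pm\eta|L|\neq0$. By \eqref{identity} and \eqref{limit},
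$$L_{p,c_\pm}=L\pm\frac\eta{c_0}|L|+o(|L|)\qquad\text{as }(p,L)\to(0,0).$$
Thus $L_{p,c_-}\le L\le L_{p,c_+}$ when $p$ and $|L|$ are small. Since $\Hb$ is monotone in $L$, \eqref{exact} gives $c_-p\le\Hb(p,L)\le c_+p$, which is \eqref{or}. The case $L=0$ follows by continuity. \qed

\subsection{Preliminary results}
The first lemma constructs the waves and bounds them uniformly.

\begin{lem}\label{existence}
For every $p>0$ and $c\ne0$, problem \eqref{wave} has a non-decreasing solution $h\in C^3(\R)$, and \eqref{identity} holds. There are $r,C>0$, depending only on $s$ and $W$, such that $h'+|h''|\le C$ whenever $\ell\ge2r$.
\end{lem}

\begin{proof}
\emph{Existence.} Let $X$ be the space of real $\ell$-periodic $L^2_{\rm loc}$ functions with mean zero, and let $\langle\cdot\rangle$ denote the mean. The operator $D:=c\,\p_y-\I$ has symbol $ic\xi+|\xi|^{2s}$, whose modulus is at least $\max\{|c\xi|,|\xi|^{2s}\}$. So $D^{-1}$ is defined on $X$ and gains one derivative in the periodic Sobolev spaces $H^k$. The map
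$$v\mapsto D^{-1}\big(\langle W'(py+v)\rangle-W'(py+v)\big)$$
is continuous on $X$, and its range is bounded in $H^1$. By Schauder's theorem it has a fixed point $v$. Then $h:=py+v$ solves \eqref{wave} with $L:=cp+\langle W'(h)\rangle$.

For $k=1,2,3$, if $v\in H^k$ then $W'(h)\in H^k$, and so $v\in H^{k+1}$. Thus $W'(h)\in H^3$, and the Fourier coefficients of $v$ satisfy
$$\sum_\xi(|\xi|+|\xi|^{2s})\,\xi^2\,|\hat v(\xi)|\le C_c\sum_\xi\xi^2\,\big|\widehat{W'(h)}(\xi)\big|<\infty.$$
Hence $h\in C^3$, the integrals $\I[h']$ and $\I[h'']$ converge absolutely, and \eqref{wave} may be differentiated twice.

\emph{The identity.} Multiply \eqref{wave} by $h'$ and integrate over a period. We have $\int h'=1$ and $\int W'(h)h'=0$. Also $\int h'\,\I[h]=\int(p+v')\,\I[v]=0$, by Parseval's identity. This proves \eqref{identity}.

\emph{Monotonicity.} Since $h-py$ is bounded, there is a least $a\ge0$ such that $h(\cdot+t)\ge h$ for all $t\ge a$. Suppose that $a>0$. By minimality, the periodic function $d:=h(\cdot+a)-h\ge0$ vanishes at some point. There $d'=0$, so \eqref{wave} gives $\I[d]=0$, which forces $d\equiv0$. But $\langle d\rangle=pa>0$. Hence $a=0$, that is, $h'\ge0$.

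\emph{Bounds.} The periodic functions $q=h'$ and $q=h''$ solve
$$c\,q'=\I[q]-W''(h)\,q+e,$$
with $e=0$ and $e=-W'''(h)(h')^2$ respectively. Define $r$ by $2gr^{-2s}=K+1$. Let $M:=\max|q|$. Changing the signs of $q$ and $e$ if necessary, we have $q(y_0)=M$ for some $y_0$. Since $q'(y_0)=0$,
\begin{align*}
KM+\|e\|_\infty\ge-\I[q](y_0)&\ge\frac g{r^{1+2s}}\int_{-r}^r\big(M-q(y_0+z)\big)\,dz\\
&=(K+1)M-\frac g{r^{1+2s}}\int_{y_0-r}^{y_0+r}q.
\end{align*}
For $q=h'$ and $\ell\ge2r$, the last integral is at most $1$, and this bounds $h'$. For $q=\pm h''$ it is at most $\|h'\|_\infty$, and this bounds $h''$.
\end{proof}

The second lemma will identify the limit of the waves. Fix $\gamma\in(0,\frac14)$ such that $W''>0$ on $[-2\gamma,2\gamma]$.

\begin{lem}\label{layer}
Let $h$ be non-decreasing, with $h'$ bounded and Lipschitz. Suppose that $h(0)=\gamma$, that $h(+\infty)-h(-\infty)\le1$, and that $\I[h]=W'(h)$ in $\R$. Then $h$ is a translate of $\phi$.
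\end{lem}

\begin{proof}
By dominated convergence, $\I[h](y)\to0$ as $y\to-\infty$. So $h(-\infty)$ is a zero of $W'$. Since $W'>0$ on $(0,\gamma]$, we get $h(-\infty)\le0$, and hence $h(+\infty)\le1$.

The function $m(t):=\sup_y\big(h(y-t)-\phi(y)\big)$ is continuous. For every $R$ it satisfies
$$\gamma-\phi(t)\le m(t)\le\max\{h(R-t),\,1-\phi(R)\}.$$
It therefore takes every value $\theta\in(0,\gamma)$, say at $t=t_\theta$. The function
$$d_\theta:=\phi+\theta-h(\cdot-t_\theta)$$
has infimum zero, and its limits at $\pm\infty$ are at least $\theta$. So it vanishes at some point $y_\theta$. Subtracting the equations for $\phi$ and $h(\cdot-t_\theta)$ at that point, we find
\begin{equation}\label{touch}
0\le\int_\R d_\theta(y_\theta+z)\,\mu(dz)=W'(\phi(y_\theta))-W'(\phi(y_\theta)+\theta)\le K\theta.
\end{equation}
Now $W'$ is strictly increasing on $[0,2\gamma]$ and on $[1-\gamma,1+\gamma]$. Hence \eqref{touch} forces $\gamma<\phi(y_\theta)<1-\gamma$, and $y_\theta$ stays bounded as $\theta\to0$. Then \eqref{touch} shows that $d_\theta\to0$ in $L^1_{\rm loc}$, that is, $h(\cdot-t_\theta)\to\phi$ in $L^1_{\rm loc}$. Since $h$ has limits at $\pm\infty$ and $\phi$ is not constant, $t_\theta$ stays bounded. Any limit point $t$ of $t_\theta$ satisfies $h(\cdot-t)=\phi$.
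\end{proof}

\subsection{Proof of Proposition \ref{waves}}
We take the waves of Lemma~\ref{existence}, so only \eqref{limit} remains. Let $(p_n,c_n)\to(0,0)$, and write $h_n$, $L_n$, $\ell_n$ for the corresponding waves, stresses and periods. It suffices to prove \eqref{limit} along a subsequence. After a translation, $h_n(0)=\gamma$.

By Lemma~\ref{existence}, a subsequence of $h_n$ converges in $C^1_{\rm loc}$ to a non-decreasing function $h$ with $h'$ bounded and Lipschitz. Since $\ell_n\to\infty$, we have $h(+\infty)-h(-\infty)\le1$. By \eqref{identity}, $|L_n|\le C|c_n|\to0$.

The increment of $h_n$ over any interval of length $z>0$ lies between $\lfloor z/\ell_n\rfloor$ and $\lfloor z/\ell_n\rfloor+1$. Together with the bound on $h_n''$, this gives
$$|h_n(y+z)+h_n(y-z)-2h_n(y)|\le\min\{Cz^2,1\}.$$
So we may pass to the limit in \eqref{wave} by dominated convergence, and we obtain $\I[h]=W'(h)$. By Lemma~\ref{layer}, $h$ is a translate of $\phi$. In particular $\int_\R(\phi')^2\le C\int_\R\phi'=C$.

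Finally, $0\le h_n'\le C$, and $h_n'$ has integral $1$ over a period. Hence, for $2R<\ell_n$,
$$0\le\int_{-\ell_n/2}^{\ell_n/2}(h_n')^2-\int_{-R}^R(h_n')^2\le C\big(1-h_n(R)+h_n(-R)\big).$$
Let $n\to\infty$ and then $R\to\infty$. The right-hand side tends to zero, because $h(+\infty)-h(-\infty)=1$. This proves \eqref{limit}. \qed

\end{document}
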